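\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Regular fixed points of evolution families]{Boundary regular fixed points of evolution families in one and several variables}
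\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Contreras, D\'{\i}az-Madrigal and Gumenyuk proved that a point of the unit circle is a regular fixed point of an evolution family exactly when the Herglotz vector field has a regular null point there with locally integrable dilation. We extend this theorem, with its formula for the spectral function, to all dimensions. It holds at every strongly pseudoconvex or $h$-extendible boundary point of a bounded complete hyperbolic domain, although in several variables the values of the field on the normal line no longer decide the question. In the disc we also characterize regular fixed points in terms of an arbitrary associated Loewner chain, with no conformality assumption at the boundary.
\end{abstract}

\maketitle

\section{Introduction}

In the general Loewner theory of \cite{BCM1,BCM2,CDG,AB}, an evolution family $(\varphi_{s,t})$ of holomorphic self-maps of a domain is the flow of a Herglotz vector field $G$, and it is represented by a Loewner chain $(f_t)$:
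\begin{equation}\label{loewner}
\frac{\partial\varphi_{s,t}(z)}{\partial t}=G(\varphi_{s,t}(z),t),\qquad f_s=f_t\circ\varphi_{s,t}.
\end{equation}
For the unit disc $\D$, the common boundary regular fixed points of the maps $\varphi_{s,t}$ were described by Bracci, Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite[Theorem 1.1]{BCDG}. A point $\sigma\in\partial\D$ is of this kind if and only if $G(z,t)/(z-\sigma)$ has a finite angular limit at $\sigma$ for a.e.\ $t$ and this limit is locally integrable in $t$. Its integral gives the angular derivative of $\varphi_{s,t}$. The same theorem contains a criterion in terms of $(f_t)$, provided that some $f_{t_0}$ has a finite non-zero angular derivative at $\sigma$. The result has since been used in parametric representations \cite{Gum} and in Loewner theory for Bernstein functions \cite{GHP}.

In several variables, the results known to us concern single maps and semigroups. The Julia--Wolff--Carath\'eodory theorem is due to Rudin \cite{Rudin} for the ball, to Abate \cite{Abate,Abate2} for strongly convex and strongly pseudoconvex domains, and to Arosio and Fiacchi \cite{AF} for convex domains of finite type. Regular fixed points of semigroups in strongly convex domains are characterized in \cite{BCD} by means of the pluricomplex Poisson kernel and complex geodesics. For the ball, \cite{ERS,BS,AR} compute the dilation as a boundary derivative of the generator, under hypotheses which force the generator to have radial limit zero.

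The purpose of this paper is to prove the non-autonomous theorem in every dimension, under a local assumption on the boundary that does not involve convexity, and to remove the conformality assumption in the disc.

Let $D\subset\C^n$ be a bounded domain with Kobayashi distance $k$ and Kobayashi metric $\kappa$, normalized so that $\kappa(z;v)=2|v|/(1-|z|^2)$ in $\D$. We work at {\sl admissible} points $\sigma\in\partial D$, see Definition \ref{admissible}. All $C^2$ strongly pseudoconvex points are admissible, and so are all $h$-extendible points. The latter include all smooth pseudoconvex points of finite type in $\C^2$, and all those in $\C^n$ that are convex or have Levi corank at most one. Let $\nu$ be the inner unit normal at $\sigma$ and put $x_r:=\sigma+r\nu$.

We call $\sigma$ a {\sl boundary regular fixed point} (BRFP) of $\varphi\in\Hol(D,D)$ if
\[
\liminf_{r\to0^+}k(x_r,\varphi(x_r))<+\infty.
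\]
In this case there is a unique $a>0$ such that $k(\varphi(x_r),x_{ar})\to0$ (Corollary \ref{chain}), and we write $\varphi'(\sigma):=a$. The description by bounded displacement is familiar from the metric theory \cite{AFGK}. In the disc and the ball it gives the usual BRFPs and the usual dilation coefficient, see Proposition \ref{spc}. The {\sl spectral function} of an evolution family at a common BRFP is $\Lambda(t):=-\log\varphi_{0,t}'(\sigma)$.

We call $\sigma$ a {\sl boundary regular null point} (BRNP) of an infinitesimal generator $H$ if there are $\beta\in\C$, numbers $r_j\to0^+$ and points $p_j\in D$ such that
\begin{equation}\label{brnp}
k(p_j,x_{r_j})\to0,\qquad \kappa\big(p_j;H(p_j)-\beta r_j\nu\big)\to0.
\end{equation}
The number $\beta$ is then real and unique (Theorem \ref{gen}), and we write $H'(\sigma):=\beta$. In the disc, \eqref{brnp} says that $H(p_j)/(p_j-\sigma)\to\beta$ along an asymptotically radial sequence.

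\begin{theorem}\label{main}
Let $D\subset\C^n$, $n\ge1$, be a bounded complete hyperbolic domain and let $\sigma\in\partial D$ be admissible. For an evolution family $(\varphi_{s,t})$ in $D$ of any order $d\in[1,+\infty]$, with Herglotz vector field $G$, the following are equivalent:
\begin{itemize}
\item[(A)] $\sigma$ is a BRFP of $\varphi_{s,t}$ whenever $0\le s\le t$;
\item[(B)] $\sigma$ is a BRNP of $G(\cdot,t)$ for a.e.\ $t\ge0$, and $t\mapsto G'(\sigma,t)$ is locally integrable on $[0,+\infty)$.
\end{itemize}
When they hold,
\begin{equation}\label{spectral}
\Lambda(t)=-\int_0^tG'(\sigma,s)\,ds\qquad\text{for all }t\ge0.
\end{equation}
If $\sigma$ is a $C^2$ strongly pseudoconvex point, then {\rm(A)} is also equivalent to
\begin{itemize}
\item[(B$'$)] $t\mapsto\liminf_{z\to\sigma}\kappa(z;G(z,t))$ is locally integrable on $[0,+\infty)$,
\end{itemize}
and this function then equals $|\Lambda'|$ a.e.

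If $D=\D$ and $(f_t)$ is any Loewner chain associated with $(\varphi_{s,t})$, then {\rm(A)} is also equivalent to
\begin{itemize}
\item[(C)] for every $T>0$,
\[
\liminf_{z\to\sigma}\ \sup_{s,t\in[0,T]}\frac{|f_t(z)-f_s(z)|}{\dist\big(f_s(z),\partial f_s(\D)\big)}<+\infty,
\]
\end{itemize}
and then $f_t'(x_{re^{-\Lambda(t)}})/f_0'(x_r)\to e^{\Lambda(t)}$ as $r\to0^+$, for every $t\ge0$.
\end{theorem}

It is essential that the points $p_j$ in \eqref{brnp} may leave the normal line. Example \ref{ball} exhibits Herglotz vector fields in the ball of $\C^2$ which coincide on the whole complex normal line, and of which some satisfy (A) and some do not.

Section \ref{S3} contains the two main ingredients. The first is that the angular derivative at an admissible point is multiplicative and lower semicontinuous. The second is the existence of the points $p_j$, which we obtain from Brouwer's fixed point theorem. Theorem \ref{main} is proved in Section \ref{S4}. The bounded variation of $\Lambda$ and the use of the product formula follow \cite{BCDG}. The remaining part of the argument in \cite{BCDG} depends on a Berkson--Porta type formula and on the Poisson kernel, and we replace it by a second application of semicontinuity. Section \ref{S5} discusses the hypotheses.

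\section{Preliminaries}

We refer to \cite{Abate} for the basic properties of $k$ and $\kappa$, including Royden's theorem that $k$ is the integrated form of $\kappa$. The right half-plane is denoted by $\UH$. The letters $c,C$ stand for positive constants that may change from line to line.

\subsection{Admissible boundary points}
Given $m_2,\dots,m_n\ge2$ and $z=(z_1,z')\in\C\times\C^{n-1}$, put
\begin{gather*}
\Sigma(z'):=\sum_{\ell=2}^n|z_\ell|^{m_\ell},\qquad \Theta(z):=|z_1|^2+\Sigma(z'),\\
\pi_r(z):=(rz_1,r^{1/m_2}z_2,\dots,r^{1/m_n}z_n),\qquad r>0.
\end{gather*}

\begin{definition}\label{admissible}
A point $\sigma\in\partial D$ is {\sl admissible} if there are holomorphic coordinates $z$ centered at $\sigma$ on a neighborhood $U$, exponents $m_\ell\ge2$, constants $c_0,C_0>0$ and a continuous plurisubharmonic function $\psi$ on $D\cap U$ such that
\begin{itemize}
\item[(H1)] $\{z\in U:\Re z_1>C_0\Theta(z)\}\subset D$;
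\item[(H2)] $|\psi+\Re z_1|\le C_0\Theta$ and $\psi\le-c_0\Theta$ on $D\cap U$.
\end{itemize}
\end{definition}

These conditions give $\partial D\cap U\subset\{|\Re z_1|\le C_0\Theta\}$, so the inner normal $\nu$ at $\sigma$ is well defined. Multiplying $z_1$ and $\psi$ by a positive constant, we assume that $dz_1(\nu)=1$ at $\sigma$.

\begin{lemma}
Strongly pseudoconvex points of class $C^2$ and $h$-extendible points are admissible.
\end{lemma}

\begin{proof}
In the first case choose coordinates in which $D$ is strongly convex near $\sigma$ with inner normal $e_1$, and take $m_\ell=2$, $\psi=-\Re z_1$.

For $h$-extendible (or semiregular) points \cite{Yu1,Yu2,DH} we use the following facts from \cite{Yu1} and \cite[Lemmas 4.10 and 4.11]{Yu2}; see also \cite[Sections 3 and 4]{ND}. If $(1,m_2,\dots,m_n)$ is the multitype, there are local coordinates, with $z_1=x+iy$, in which $D=\{x>F(y,z')\}$ and
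\[
F=P(z')+R_1(z')+R_2(y)+yR(z').
\]
Here $R_1=o(\Sigma)$, $R_2=O(y^2)$, $R=o(\Sigma^{1/2})$, and $P$ is a real polynomial with $P\circ\pi_r=rP$. Moreover, there is a continuous function $a(z')$, positive for $z'\ne0$, such that $a\circ\pi_r=ra$ and $P-a$ is plurisubharmonic.

Thus $a\asymp\Sigma$ and $|F-P|\le o(\Sigma)+Ky^2$ for some $K>0$. The function
\[
\psi:=P-a-\Re z_1+(K+1)\Re(z_1^2)
\]
is plurisubharmonic. Condition (H1) and the first half of (H2) are clear. In $D$ we have $h:=x-F>0$ and $x^2\le2h^2+2F^2=o(h+\Sigma+y^2)$. Hence, near $\sigma$,
\[
\psi\le-h-a-y^2+o(\Sigma)+(K+1)x^2\le-c(h+\Sigma+y^2)\le-c\,\Theta.\qedhere
\]
\end{proof}

From now on $\sigma$ is admissible. For a small $\varepsilon>0$ we replace $\psi$ by $\max(\psi,-\varepsilon)$ and extend it by $-\varepsilon$. This gives a bounded, continuous, negative plurisubharmonic function on $D$. We shrink $U$ so that (H2) remains valid. With $m:=\max(2,m_2,\dots,m_n)$ and $\cN:=|\Re z_1|+\Theta$, we get
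\begin{equation}\label{barrier}
|p-\sigma|^m\le C|\psi(p)|\ \text{ on }D,\qquad |\psi|\asymp\cN\ \text{ on }D\cap U.
\end{equation}
Points of $U$ and tangent vectors at them are identified with their coordinates. By (H1), every compact subset of the convex domain
\[
M:=\{z\in\C^n:\Re z_1>C_0\Sigma(z')\}
\]
is mapped into $D$ by $\pi_r$ for all small $r$.

\subsection{The Kobayashi metric near an admissible point}
The next lemma is a form of the standard attraction property of plurisubharmonic peak functions.

\begin{lemma}\label{local}
Let $K$ be a compact subset of a domain $B\subset\C^N$. There are $C,r_0>0$ such that every $f\in\Hol(B,D)$ with $\min_K|\psi\circ f|\le r\le r_0$ satisfies $f(K)\subset U$ and
\[
\cN\circ f\le Cr,\qquad\|\pi_r^{-1}df\|\le C\qquad\text{on }K.
\]
\end{lemma}

\begin{proof}
Choose open sets $K\subset B_1\Subset B_2\Subset B_3\Subset B$. The function $-\psi\circ f$ is positive and superharmonic, so its integral over $B_3$ is at most $C\min_K|\psi\circ f|\le Cr$. By \eqref{barrier} and the sub-mean value inequality, $|f-\sigma|^m\le Cr$ on $B_2$. Thus $f(B_2)\subset U$ if $r_0$ is small. As $\cN$ is convex, the same argument gives $\cN\circ f\le Cr$ on $B_1$. So the real part of the first component of $\pi_r^{-1}f$ and all its other components are bounded on $B_1$. Interior estimates now bound the derivatives on $K$.
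\end{proof}

Taking $B=\D$ and $K=\{0\}$, we obtain
\begin{equation}\label{metric}
|\pi_r^{-1}v|\le C\kappa(p;v)\qquad\text{whenever }|\psi(p)|\le r\le r_0.
\end{equation}
With $r=|\psi(p)|\asymp\cN(p)$, this shows that the variation of $\log\cN$ along a curve in $\{|\psi|\le r_0\}$ is at most $C$ times the Kobayashi length of the curve. Since $\psi$ is bounded, it follows that
\begin{equation}\label{harnack}
|\psi(q)|\le Ce^{Ck(p,q)}|\psi(p)|\qquad\text{for all }p,q\in D.
\end{equation}
In particular, a bounded domain whose boundary points are all admissible is complete hyperbolic.

Fix a closed ball $\mathcal B\subset M$ centered at $e_1$. By \eqref{metric} and (H1), $\kappa(\pi_rz;v)\asymp|\pi_r^{-1}v|$ for $z\in\mathcal B$ and small $r$. Also $\pi_r^{-1}x_r\to e_1$, because $dz_1(\nu)=1$ and $m_\ell\ge2$. Hence, for $r_j\to0^+$,
\begin{equation}\label{normal}
k(p_j,x_{r_j})\to0\iff\pi_{r_j}^{-1}p_j\to e_1.
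\end{equation}
For the same reasons, $\pi_{r_j}^{-1}$ applied to the tangent vector $r_j\nu$ at $p_j$ tends to $e_1$. So \eqref{brnp} is equivalent to
\begin{equation}\label{brnp2}
\pi_{r_j}^{-1}p_j\to e_1,\qquad\pi_{r_j}^{-1}H(p_j)\to\beta e_1.
\end{equation}

\subsection{Semigroups, evolution families and Loewner chains}
A holomorphic vector field $H$ on $D$ is an {\sl infinitesimal generator} if its flow $(\phi_s)$ is defined on $D$ for all $s\ge0$. Then $\partial_s\phi_s=H\circ\phi_s=d\phi_s(H)$, and therefore
\begin{equation}\label{speed}
\kappa\big(\phi_s(p);H(\phi_s(p))\big)\le\kappa(p;H(p)),\qquad k(p,\phi_s(p))\le s\,\kappa(p;H(p)).
\end{equation}

A {\sl Herglotz vector field} of order $d$ is a map $G:D\times[0,+\infty)\to\C^n$, holomorphic in $z$ and measurable in $t$, such that $G(\cdot,t)$ is an infinitesimal generator for a.e.\ $t$ and $\max_K|G(\cdot,t)|\in L^d_{\rm loc}([0,+\infty))$ for each compact $K\subset D$.

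An {\sl evolution family} of order $d$ is a family $(\varphi_{s,t})_{0\le s\le t}\subset\Hol(D,D)$ with $\varphi_{s,s}=\id$ and $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$, which has the following property. For each compact $K$ and each $T$ there is $c_{K,T}\in L^d([0,T])$ such that $|\varphi_{s,t}-\varphi_{s,u}|\le\int_u^tc_{K,T}$ on $K$ for $s\le u\le t\le T$.

If $D$ is complete hyperbolic, the first equation in \eqref{loewner} gives a bijection between evolution families and Herglotz vector fields of the same order, where fields that agree for a.e.\ $t$ are identified \cite[Theorem 1.5]{AB}. In particular, $\varphi_{s,t}(z)$ is jointly continuous.

Of an associated {\sl Loewner chain} in $\D$ (see \cite{CDG}) we use only that the maps $f_t:\D\to\C$ are univalent, depend continuously on $t$ and satisfy $f_s=f_t\circ\varphi_{s,t}$.

\section{Angular derivatives and boundary regular null points}\label{S3}

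\subsection{Self-maps}
For a bounded, continuous, positive superharmonic function $v$ on $\UH$ we use the classical means of Phragm\'en--Lindel\"of theory (cf.\ \cite{AH}),
\[
A_r(v):=\frac2{\pi r}\int_{-\pi/2}^{\pi/2}v(re^{i\theta})\cos\theta\,d\theta.
\]
On the semicircle, the Poisson kernel of $\UH\cap\D$ is
\[
\frac2\pi\,\frac{(1-|w|^2)\Re w\,\cos\theta}{|e^{i\theta}-w|^2|e^{-i\theta}+w|^2}\ \ge\ \frac2\pi(1-4|w|)\Re w\,\cos\theta.
\]
The minimum principle therefore gives
\begin{equation}\label{hopf}
v(w)\ge(1-4|w|/r)\,A_r(v)\Re w,\qquad w\in\UH,\ |w|<r.
\end{equation}

By (H1), $\iota(w):=\frac{w}{1+C_1w}\,e_1$ maps $\UH$ into $D\cap U$ if $C_1$ is large. For $\varphi\in\Hol(D,D)$ define
\[
v_\varphi:=-\psi\circ\varphi\circ\iota,\qquad\alpha(\varphi):=\sup_{r>0}A_r(v_\varphi)\in(0,+\infty].
\]
Each $A_r(v_\varphi)$ is continuous in $\varphi$ by dominated convergence. Hence
\begin{equation}\label{lsc}
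\alpha(\varphi)\le\liminf_{j\to\infty}\alpha(\varphi_j)\quad\text{if }\varphi_j\to\varphi\text{ pointwise in }\Hol(D,D).
\end{equation}
The definition also gives
\begin{equation}\label{min}
\min_{|\theta|\le\pi/4}v_\varphi(re^{i\theta})\le2\alpha(\varphi)r\qquad\text{for all }r>0.
\end{equation}
Taking $r=1$ and using \eqref{harnack}, we find a constant $C_p$, independent of $\varphi$, such that
\begin{equation}\label{julia}
|\psi(\varphi(p))|\le C_p\,\alpha(\varphi),\qquad p\in D.
\end{equation}

\begin{proposition}\label{jwc}
Suppose that $\varphi_j\to\varphi$ in $\Hol(D,D)$, that $\alpha(\varphi_j)\to\alpha(\varphi)=:a<+\infty$, and that $r_j\to0^+$. On each compact subset of $M$, the maps $\Phi_j:=\pi_{r_j}^{-1}\circ\varphi_j\circ\pi_{r_j}$ are defined and uniformly bounded for large $j$. Moreover, $\Phi_j(we_1)\to awe_1$ locally uniformly for $w\in\UH$.
\end{proposition}

\begin{proof}
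The proof has two steps.

\Step1{The maps $\Phi_j$ are locally uniformly bounded.}
Let $K\subset M$ be compact and convex, and so large that it contains $e_1$ and the points $\pi_r^{-1}\iota(re^{i\theta})$ for $|\theta|\le\pi/4$ and all small $r$. Let $\chi$ be any self-map with $\alpha(\chi)\le a+1$. By \eqref{min}, Lemma \ref{local} applies to $\chi\circ\pi_r$ on a fixed domain $B$ with $K\subset B\Subset M$. So for small $r$, with constants independent of $\chi$, we have on $K$
\[
\cN\circ\chi\circ\pi_r\le Cr,\qquad\|d(\pi_r^{-1}\circ\chi\circ\pi_r)\|\le C.
\]
In particular $\chi(re_1)\to\sigma$, and the first coordinate $\chi_1$ satisfies $|\frac d{dr}\chi_1(re_1)|\le C$. Integration yields
\begin{equation}\label{first}
|\chi_1(re_1)|\le Cr.
\end{equation}
Thus $\pi_r^{-1}\circ\chi\circ\pi_r$ is uniformly bounded at $e_1$, and hence on $K$.

\Step2{Every limit $\Phi$ of a subsequence satisfies $\Phi(we_1)=awe_1$.}
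Pass to the subsequence and write $\Phi(we_1)=(W(w),Z(w))\in\C\times\C^{n-1}$. Put $h_j(w):=v_{\varphi_j}(r_jw)/r_j$ and $h:=\liminf h_j$. Since $\pi_{r_j}^{-1}\iota(r_jw)\to we_1$, condition (H2) gives
\begin{equation}\label{limit}
c_0\Sigma(Z)\le h,\qquad|h-\Re W|\le C_0\Sigma(Z)\qquad\text{on }\UH.
\end{equation}
Apply \eqref{hopf} to $v_{\varphi_j}$ at the point $r_jw$, with $r$ fixed. In the limit, $h(w)\ge A_r(v_\varphi)\Re w$ for every $r$, so $h(w)\ge a\Re w$. On the other hand, $A_\rho(h_j)=A_{\rho r_j}(v_{\varphi_j})\le\alpha(\varphi_j)$. By Fatou's lemma,
\[
A_\rho(h)\le a=A_\rho(a\Re w)\qquad\text{for all }\rho>0.
\]
Therefore $h(w)=a\Re w$ a.e.\ on every semicircle $|w|=\rho$.

By \eqref{limit} and continuity, $c_0\Sigma(Z(w))\le a\Re w$ on $\UH$. So the holomorphic map $Z$ tends to zero on the imaginary axis, and $Z\equiv0$. Now \eqref{limit} gives $\Re W=a\Re w$. Finally, $|W(\rho)|\le C\rho$ for $\rho>0$ by \eqref{first}. Hence $W(w)=aw$.
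\end{proof}

\begin{corollary}\label{chain}
Let $\varphi,\chi\in\Hol(D,D)$ and fix $o\in D$.
\begin{itemize}
\item[(i)] $\sigma$ is a BRFP of $\varphi$ if and only if $\alpha(\varphi)<+\infty$. In this case $\alpha(\varphi)$ is the only $a>0$ with $k(\varphi(x_r),x_{ar})\to0$. In particular $\varphi(x_r)\to\sigma$ and $\varphi'(\sigma)=\alpha(\varphi)$.
\item[(ii)] If $\sigma$ is a BRFP of $\varphi$ and $\chi$, then $\alpha(\chi\circ\varphi)=\alpha(\chi)\alpha(\varphi)$.
\item[(iii)] $\log\alpha(\varphi)\ge-Ck(o,\varphi(o))$, with $C$ independent of $\varphi$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) We have $k(\iota(r),x_r)\to0$ and $|\psi(x_r)|\le Cr$. If $\sigma$ is a BRFP, \eqref{harnack} gives $v_\varphi(r_j)\le Cr_j$ along a sequence $r_j\to0$. Then $\alpha(\varphi)\le C$ by \eqref{hopf}. Conversely, if $a=\alpha(\varphi)$ is finite, Proposition \ref{jwc} gives $\pi_r^{-1}\varphi(x_r)\to ae_1$. The assertions follow from \eqref{normal} and the boundedness of $k(x_r,x_{ar})$.

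(ii) Two applications of Proposition \ref{jwc} give $\pi_r^{-1}\chi(\varphi(x_r))\to\alpha(\chi)\alpha(\varphi)e_1$. Now use (i).

(iii) We may assume that $\alpha(\varphi)$ is finite. By \eqref{harnack}, \eqref{julia} and (ii), the iterates $\varphi^N$ satisfy
\[
|\psi(o)|\le Ce^{CNk(o,\varphi(o))}|\psi(\varphi^N(o))|\le CC_o\,e^{CNk(o,\varphi(o))}\alpha(\varphi)^N.
\]
Take $N$-th roots and let $N\to\infty$.
\end{proof}

\subsection{Infinitesimal generators}
When $n\ge2$, the rescaled generators $\pi_r^{-1}\circ H\circ\pi_r$ need not form a normal family, even though the rescaled flows do. The next theorem finds points at which they nevertheless converge.

\begin{theorem}\label{gen}
Let $H$ be an infinitesimal generator on $D$ with semigroup $(\phi_s)$. Then $\sigma$ is a BRNP of $H$ if and only if it is a BRFP of every $\phi_s$. In this case the number $\beta$ in \eqref{brnp} is real and unique, and $\phi_s'(\sigma)=e^{\beta s}$.
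\end{theorem}

\begin{proof}
If \eqref{brnp} holds, then $\kappa(p_j;H(p_j))$ is bounded. By \eqref{speed}, so is $k(x_{r_j},\phi_s(x_{r_j}))$ for each $s$. Thus $\sigma$ is a BRFP of every $\phi_s$.

Assume from now on that $\sigma$ is a BRFP of every $\phi_s$. The function $\log\alpha(\phi_s)$ is additive and lower semicontinuous in $s$, so it equals $\lambda s$ for some $\lambda\in\R$. Put
\[
\Phi_{r,s}:=\pi_r^{-1}\circ\phi_s\circ\pi_r,\qquad H_r:=\pi_r^{-1}\circ H\circ\pi_r.
\]
Apply Proposition \ref{jwc} to $\phi_{s_j}$ for convergent sequences $(s_j)\subset[0,1]$. It shows that the maps $\Phi_{r,s}$, for small $r$ and $s\in[0,1]$, are uniformly bounded on the ball $\mathcal B$, and that
\begin{equation}\label{eps}
\epsilon(r):=\sup_{0\le s\le1}\Big(|\Phi_{r,s}(e_1)-e^{\lambda s}e_1|+|\partial_{z_1}\Phi_{r,s}(e_1)-e^{\lambda s}e_1|\Big)\to0
\end{equation}
as $r\to0^+$. Their first and second derivatives are then uniformly bounded near $e_1$. Furthermore,
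\begin{equation}\label{transport}
\partial_s\Phi_{r,s}(z)=d\Phi_{r,s}(z)\,H_r(z).
\end{equation}

\Step1{If \eqref{brnp2} holds, then $\beta=\lambda$.}
Integrate \eqref{transport} over $[0,1]$ at $z=\pi_{r_j}^{-1}p_j$, $r=r_j$, and let $j\to\infty$. This gives $e^\lambda-1=\beta\int_0^1e^{\lambda s}ds$, that is, $\beta=\lambda$.

\Step2{There is a sequence satisfying \eqref{brnp2} with $\beta=\lambda$.}
Let $R>0$ be small, and let $r$ be so small that $\epsilon(r)\le R^2$. Consider $V(y):=H_r(e_1+y)-\lambda e_1$ on the ball $|y|\le R$. It is enough to find a point of this ball where $|V|\le CR$, with $C$ independent of $R$ and $r$.

We may assume that $V$ has no zero in the ball. By Brouwer's theorem the map $RV/|V|$ has a fixed point $y$. Thus
\[
|y|=R,\qquad V(y)=\mu y\quad\text{for some }\mu>0,
\]
and we have to bound $\mu$. Let $u(s):=\Phi_{r,s}(e_1+y)-e^{\lambda s}e_1$. Then $u(0)=y$ and $|u(s)|\le CR$ on $[0,1]$. By \eqref{transport},
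\[
u'(s)=\lambda\big[\partial_{z_1}\Phi_{r,s}(e_1+y)-e^{\lambda s}e_1\big]+\mu\,d\Phi_{r,s}(e_1+y)\,y.
\]
The bracket is $O(R)$ by \eqref{eps}. Taylor's formula and \eqref{eps} give
\[
d\Phi_{r,s}(e_1+y)\,y=\Phi_{r,s}(e_1+y)-\Phi_{r,s}(e_1)+O(R^2)=u(s)+O(R^2).
\]
Hence $|u'-\mu u|\le C(R+\mu R^2)$. Multiplying by $e^{-\mu s}$ and integrating, we obtain $|e^{-\mu}u(1)-y|\le C(R/\mu+R^2)$. Therefore
\[
1\le C\big(e^{-\mu}+1/\mu+R\big)\le 2C/\mu+CR.
\]
For $R\le1/(2C)$ this gives $\mu\le4C$, as required.
\end{proof}

For $D=\D$, Theorem \ref{gen} and \cite[Theorem 1]{CDP} show that our BRNPs and their dilations are those used in \cite{BCDG}.

\subsection{Strongly pseudoconvex points}
Write $\delta(p):=\dist(p,\partial D)$.

\begin{proposition}\label{spc}
Let $\sigma$ be a $C^2$ strongly pseudoconvex point.
\begin{itemize}
\item[(i)] If $\varphi\in\Hol(D,D)$, $p_j\to\sigma$ and $\varphi(p_j)\to\sigma$, then
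\[
\alpha(\varphi)\le\liminf_{j\to\infty}\delta(\varphi(p_j))/\delta(p_j).
\]
If $\alpha(\varphi)$ is finite, then $\delta(\varphi(x_r))/r\to\alpha(\varphi)$.
\item[(ii)] For an infinitesimal generator $H$, the number $b:=\liminf_{z\to\sigma}\kappa(z;H(z))$ equals $|H'(\sigma)|$ if $\sigma$ is a BRNP of $H$, and $+\infty$ otherwise.
\end{itemize}
\end{proposition}

\begin{proof}
By Corollary \ref{chain}(i), $\alpha$ does not depend on the choices made in its definition. We use a chart with unitary differential at $\sigma$ in which $D$ is strongly convex. We may measure $\delta$ in this chart, since this changes it by a factor tending to $1$ at $\sigma$.

For $\zeta\in\partial D$ near $\sigma$, with inner unit normal $\nu_\zeta$, put
\[
g_\zeta(z):=\langle z-\zeta,\nu_\zeta\rangle,\quad\psi_\zeta:=\max(-\Re g_\zeta,-\varepsilon),\quad\iota_\zeta(w):=\zeta+\frac{w}{1+C_1w}\nu_\zeta.
\]
We have $\Re g_\zeta\ge c|z-\zeta|^2$ on $D\cap U$. So $\psi_\zeta$, extended by $-\varepsilon$, is plurisubharmonic on $D$, and $|p-\zeta|^2\le C|\psi_\zeta(p)|$ for $p\in D$. We take $\psi=\psi_\sigma$, $\iota=\iota_\sigma$, and $C_1$ so large that $\iota_\zeta(\UH)\subset D\cap U$ for all these $\zeta$.

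(i) Let $\zeta_j$ and $\eta_j$ be the boundary points nearest to $p_j$ and $\varphi(p_j)$. Then $p_j=\iota_{\zeta_j}(w_j)$ with $w_j>0$ and $w_j/\delta(p_j)\to1$. The functions $v_j:=-\psi_{\eta_j}\circ\varphi\circ\iota_{\zeta_j}$ converge boundedly to $v_\varphi$, and $v_j(w_j)=\delta(\varphi(p_j))$ for large $j$. By \eqref{hopf}, the lower limit in (i) is at least $A_r(v_\varphi)$ for every $r$. This proves the inequality. The second assertion follows from it, from $\delta\le\Re z_1$, and from $\pi_r^{-1}\varphi(x_r)\to\alpha(\varphi)e_1$.

(ii) We first recall the proof of the known estimate (cf.\ \cite{FR})
\begin{equation}\label{logdelta}
|d(\log\delta)_p(v)|\le(1+C\delta(p))\,\kappa(p;v)\qquad\text{for $p$ near }\sigma.
\end{equation}
Let $\zeta$ be the boundary point nearest to $p$, and let $f\in\Hol(\D,D)$ with $f(0)=p$. The means of $|\psi_\zeta\circ f|$ over circles about $0$ are at most $\delta(p)$. Hence $|f(w)-\zeta|^2\le C\delta(p)/(1-|w|)$, and $f$ maps the disc of radius $1-C\delta(p)$ into $U$. On this disc $\Re g_\zeta\circ f>0$. The Schwarz lemma gives \eqref{logdelta}, because $g_\zeta(p)=\delta(p)$ and $d\delta_p=\Re dg_\zeta$.

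Suppose that $b<+\infty$, and choose $p_j\to\sigma$ with $\kappa(p_j;H(p_j))\to b$. By \eqref{speed} and \eqref{harnack}, $\phi_s(p_j)\to\sigma$ locally uniformly in $s$. Then \eqref{speed}, \eqref{logdelta} and (i) give $\alpha(\phi_s)\le e^{bs}$. So $\sigma$ is a BRNP and $\beta:=H'(\sigma)\le b$.

If $\beta<0$, fix any $p\in D$. By \eqref{julia}, $\phi_s(p)\to\sigma$ and $\delta(\phi_s(p))\le C_pe^{\beta s}$ as $s\to+\infty$. In view of \eqref{speed} and \eqref{logdelta}, this forces $|\beta|\le\kappa(p;H(p))$. Thus $|\beta|\le b$ in all cases.

Conversely, suppose that \eqref{brnp} holds. The maps $w\mapsto p_j+r_j(w-1)e_1$ send any given compact subset of $\UH$ into $D$ for large $j$. So $\limsup\kappa(p_j;r_je_1)\le1$, and \eqref{brnp2} gives $b\le|\beta|$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{S4}

Fix $o\in D$. For a.e.\ $t$, let $(\phi^t_s)_{s\ge0}$ be the semigroup generated by $G(\cdot,t)$.

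\Step1{If {\rm(A)} holds, then $\Lambda$ is differentiable a.e., $\Lambda'$ is locally integrable, and
\begin{equation}\label{monotone}
\Lambda(t)-\Lambda(s)\le\int_s^t\Lambda'(\xi)\,d\xi,\qquad0\le s\le t.
\end{equation}}
Fix $T>0$. The points $\varphi_{s,t}(o)$ with $s\le t\le T$ lie in a compact subset of $D$. By Corollary \ref{chain} and \eqref{loewner}, there is $c_T\in L^1([0,T])$ such that
\[
\Lambda(t)-\Lambda(s)=-\log\alpha(\varphi_{s,t})\le Ck(o,\varphi_{s,t}(o))\le\int_s^tc_T(\xi)\,d\xi.
\]
So $\Lambda(t)-\int_0^tc_T$ is non-increasing on $[0,T]$. The claim follows from Lebesgue's theorem on monotone functions.

\Step2{{\rm(A)} implies {\rm(B)}, and $G'(\sigma,t)\le-\Lambda'(t)$ a.e.}
For each compact $K\subset D$, the map $\xi\mapsto G(\cdot,\xi)\in C(K,\C^n)$ is locally Bochner integrable. Almost every $t$ is a Lebesgue point of all these maps, and is such that $\Lambda'(t)$ exists and $G(\cdot,t)$ is a generator. Fix such a $t$. By the integral form of \eqref{loewner}, as $h\to0^+$,
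\[
\varphi_{t,t+h}=\id+hG(\cdot,t)+o(h)=\phi_h^t+o(h)
\]
locally uniformly in $D$. Given $s>0$ and $p\in D$, put $h:=s/N$. Holomorphic self-maps do not increase $k$, so
\[
k\big(\varphi_{t,t+h}^N(p),\phi^t_s(p)\big)\le\sum_{l=0}^{N-1}k\big(\varphi_{t,t+h}(\phi^t_{lh}(p)),\phi^t_h(\phi^t_{lh}(p))\big)=N\,o(h)\to0.
\]
This is the product formula of \cite{RS,AB}. By \eqref{lsc} and Corollary \ref{chain}(ii),
\[
\log\alpha(\phi_s^t)\le\lim_{N\to\infty}N\big(\Lambda(t)-\Lambda(t+s/N)\big)=-s\Lambda'(t).
\]
By Theorem \ref{gen}, $\sigma$ is a BRNP of $G(\cdot,t)$ and $G'(\sigma,t)=\log\alpha(\phi_1^t)$. Using also Corollary \ref{chain}(iii) and \eqref{speed}, we get
\[
-C\kappa(o;G(o,t))\le G'(\sigma,t)\le-\Lambda'(t).
\]
Both bounds are locally integrable. The middle term is measurable, because the time-one map depends continuously on the generator and $\alpha$ is lower semicontinuous. This proves (B).

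\Step3{{\rm(B)} implies {\rm(A)}, and $\log\alpha(\varphi_{s,t})\le\int_s^tG'(\sigma,\xi)\,d\xi$.}
Fix $s<t$ and an exhaustion of $D$ by compact sets $K_j$. The map
\[
Y_j(\xi):=\big(G(\cdot,\xi)|_{K_j},\,G'(\sigma,\xi)\big)\in C(K_j,\C^n)\times\R
\]
is Bochner integrable on $[s,t]$. Divide $[s,t]$ into equal intervals $I$. As their length tends to zero,
\[
\sum_I\frac1{|I|}\int_I\int_I\|Y_j(\xi)-Y_j(\eta)\|\,d\xi\,d\eta\to0.
\]
Indeed, this is clear for continuous maps, and these are dense in $L^1$. So we can choose a partition and points $\eta_I\in I$ such that each $G(\cdot,\eta_I)$ is a generator with a BRNP at $\sigma$, and
\[
\sum_I\int_I\|Y_j(\xi)-Y_j(\eta_I)\|\,d\xi<\frac1j.
\]
Put $G^j(\cdot,\xi):=G(\cdot,\eta_I)$ for $\xi\in I$, and let $(\chi^j_{\xi,\eta})$ be the flow of $G^j$ on $[s,t]$. The map $\chi^j_{s,t}$ is the composition of the maps $\phi^{\eta_I}_{|I|}$. By Theorem \ref{gen} and Corollary \ref{chain}(ii),
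\[
\log\alpha(\chi^j_{s,t})=\sum_I|I|\,G'(\sigma,\eta_I)\longrightarrow\int_s^tG'(\sigma,\xi)\,d\xi.
\]

For $p\in D$, the absolutely continuous curve $\xi\mapsto\chi^j_{\xi,t}(\varphi_{s,\xi}(p))$ joins $\chi^j_{s,t}(p)$ to $\varphi_{s,t}(p)$. Its velocity is the image of $(G-G^j)(\varphi_{s,\xi}(p),\xi)$ under $d\chi^j_{\xi,t}$. Hence
\[
k\big(\chi^j_{s,t}(p),\varphi_{s,t}(p)\big)\le\int_s^t\kappa\big(\varphi_{s,\xi}(p);(G-G^j)(\varphi_{s,\xi}(p),\xi)\big)\,d\xi\to0.
\]
The claim now follows from \eqref{lsc} and Corollary \ref{chain}(i).

\Step4{Formula \eqref{spectral} and the assertions about {\rm(B$'$)} hold.}
Assume (A). Steps 3, 2 and 1, in this order, give
\[
-\Lambda(t)\le\int_0^tG'(\sigma,\xi)\,d\xi\le-\int_0^t\Lambda'(\xi)\,d\xi\le-\Lambda(t).
\]
This is \eqref{spectral}. At a strongly pseudoconvex point, Proposition \ref{spc}(ii) and the measurability noted in Step 2 show that (B) and (B$'$) are equivalent. They also show that the function in (B$'$) equals $|G'(\sigma,t)|=|\Lambda'(t)|$ a.e.

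\medskip
For the rest of the proof let $D=\D$, and put $d_t(z):=\dist(f_t(z),\partial f_t(\D))$.

\Step5{{\rm(A)} implies {\rm(C)} and the limit relation for $f_t'$.}
Fix $T>0$. By \eqref{spectral}, $\alpha(\varphi_{s,t})$ is continuous in $(s,t)$. So Proposition \ref{jwc} shows that, as $r\to0^+$,
\[
\frac{\varphi_{s,t}(x_r)-\sigma}{x_r-\sigma}\to e^{\Lambda(s)-\Lambda(t)},\qquad\varphi_{s,t}'(x_r)\to e^{\Lambda(s)-\Lambda(t)}
\]
uniformly for $0\le s\le t\le T$. In particular $k(x_r,\varphi_{s,t}(x_r))\le C$ and $|\varphi_{s,t}'(x_r)|\asymp1$ for small $r$. Since $f_s=f_t\circ\varphi_{s,t}$, Koebe's distortion theorem gives
\[
|f_t(x_r)-f_s(x_r)|\le Cr|f_t'(x_r)|,\qquad|f_s'(x_r)|\asymp|f_t'(x_r)|.
\]
As $d_u(x_r)\asymp r|f_u'(x_r)|$ for every $u$, we obtain (C).

Furthermore, $f_0'(x_r)=f_t'(\varphi_{0,t}(x_r))\,\varphi_{0,t}'(x_r)$ and $k(\varphi_{0,t}(x_r),x_{re^{-\Lambda(t)}})\to0$. The distortion theorem now gives the limit relation.

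\Step6{{\rm(C)} implies {\rm(A)}.}
Fix $s\le t\le T$. By (C) there are $L\ge1$ and $p_j\to\sigma$ such that
\[
|f_{u'}(p_j)-f_u(p_j)|\le L\,d_u(p_j)\qquad\text{for all }u,u'\in[0,T].
\]
Consider the curve $\Gamma:=\{f_u(p_j):s\le u\le t\}$ in $\Omega:=f_t(\D)$. We claim that its hyperbolic diameter in $\Omega$ is bounded in terms of $L$ only. We may assume that its Euclidean diameter $\Delta$ is positive.

Each point of $\Gamma$ is at distance at least $\Delta/2$ from some other point of $\Gamma$. Since $f_u(\D)\subset\Omega$,
\[
\dist(f_u(p_j),\partial\Omega)\ge d_u(p_j)\ge\Delta/(2L),\qquad s\le u\le t.
\]
Cover $\Gamma$ by at most $CL^2$ open discs of radius $\Delta/(4L)$ with centers on $\Gamma$. The doubled discs lie in $\Omega$, so each disc has hyperbolic diameter at most $2\log3$ in $\Omega$. As $\Gamma$ is connected, the claim follows.

Applying $f_t^{-1}$, we find that $k(\varphi_{s,t}(p_j),p_j)$ is bounded. Therefore $\varphi_{s,t}(p_j)\to\sigma$ and $\delta(\varphi_{s,t}(p_j))/\delta(p_j)$ is bounded. By Proposition \ref{spc}(i), $\sigma$ is a BRFP of $\varphi_{s,t}$.\qed

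\section{Examples and remarks on Theorem \ref{main}}\label{S5}

In dimension one, (B) can be tested along the radius. In higher dimensions no condition on the radial values of $G$ is equivalent to (A).

\begin{example}\label{ball}
Let $D$ be the unit ball of $\C^2$ with its standard coordinates, and let $\sigma=(1,0)$. For a positive locally integrable function $c$ on $[0,+\infty)$, put
\[
G(z,t):=\Big(-z_2,\ z_1-\frac{c(t)\,z_2}{1-z_1}\Big).
\]
Singular terms of this kind occur in the examples of \cite{BS,AR}. Since $\Re\langle G(z,t),z\rangle\le0$, this is a Herglotz vector field. At $p_r:=\big(1-r,\ r(1-r)/c(t)\big)$ we have
\[
G(p_r,t)=\frac{1-r}{c(t)}\,r\nu,\qquad k(p_r,x_r)\to0.
\]
So $\sigma$ is a BRNP with $G'(\sigma,t)=1/c(t)$. By Theorem \ref{main}, (A) holds if and only if $1/c$ is locally integrable, and then $\Lambda(t)=-\int_0^tds/c(s)$.

However, $G((z_1,0),t)=(0,z_1)$ for every choice of $c$. For $c\equiv1$ the point $\sigma$ is a BRFP although the radial limit of $G$ is not zero. If $c(t)=t$ for $t>0$, then (A) fails although the normal component of $G$ vanishes on the complex normal line.
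\end{example}

\begin{remark}
Condition (C) applies to chains for which the criterion of \cite{BCDG} is not available. As recalled in \cite[Section 6]{BCDG}, there are evolution families satisfying (A) for which no element of any associated chain has an angular limit at $\sigma$.

The uniformity in $s$ and $t$ cannot be dropped from (C). In the last example of \cite[Section 6]{BCDG}, all $f_t$ are conformal at $\sigma$ and take the same value there. So the quotient in (C) is bounded along the radius for each pair $s,t$, and yet (A) fails.
\end{remark}

\begin{remark}
Smoothness and convexity alone cannot replace admissibility in Theorem \ref{main} as stated. Let $D$ be a smoothly bounded convex Reinhardt domain with $\D\times\frac12\D\subset D\subset\D^2$. Let $\sigma=(1,\frac14)$ and $G=(0,iz_2)$. The flow moves $\sigma$ inside an analytic disc in $\partial D$, and $k(x_r,\varphi_{s,t}(x_r))$ stays bounded. But \eqref{brnp} fails, because $G$ is continuous and non-zero at $\sigma$.

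We do not know whether the theorem holds at every pseudoconvex point of finite D'Angelo type when $n\ge3$. Our proof needs the single family of dilations $\pi_r$ and the barrier in (H2).
\end{remark}

\end{document}
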